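\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[text={440pt,575pt},centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The algebraic boundary in rank-one tensor completion]{A short proof of the boundary theorem for rank-one tensor completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kahle, Kubjas, Kummer, and Rosen describes the algebraic
boundary of the set of partial tensors that extend to a rank-one
probability tensor, when there are as many observations as parameters.
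It consists of one irreducible hypersurface and some coordinate
hyperplanes.  The theorem is derived here from a matrix identity and an
elementary lemma on compact subsets of an orthant.  The coordinate
hyperplanes that occur are also identified.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The joint distribution of independent discrete random variables is a
nonnegative rank-one tensor whose entries add up to one.  If only some
entries are observed, one may ask whether they can come from such a
tensor.  The observations for which the answer is yes form the
\emph{completable region}.  A first step in describing this region is
to find its \emph{algebraic boundary}, the Zariski closure of its
Euclidean boundary.

Kubjas and Rosen determined the completable region for matrices and for
diagonal partial tensors~\cite{KR}.  Kahle, Kubjas, Kummer, and Rosen
then found the algebraic boundary for tensors of any format, provided
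that the observations and the parameters are equal in
number~\cite[Theorem~3.13]{KKKR}.  Their proof goes through eleven
auxiliary statements.  Purity of the algebraic boundary is obtained
from generic smoothness and a criterion of Sinn.  The Jacobian
determinant of the parametrization is factored by means of a degree
bound, which rests on a divisibility property of minors, and its last
factor is then computed one coefficient at a time.  Cai, Recke, and
Yahl later studied completion to arbitrary log-linear models using the
algebraic moment map.  They showed that this map sends the critical
points of the coordinate projection to the span of the observed columns
of the design matrix, and they described the boundary of the
completable region~\cite[Section~4.1 and Theorem~4.11]{CRY}.

Our purpose is to prove the theorem of~\cite{KKKR} directly.  The
smallest case shows what to expect.

\begin{example}\label{e:square}
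For the diagonal of a $2\times 2$ matrix the parametrization is
$(a,b)\mapsto(x_{11},x_{22})=(ab,(1-a)(1-b))$ on the unit square.  Its
Jacobian determinant is $a-b$, which vanishes on the line through the
two vertices $(1,1)$ and $(0,0)$ that correspond to the observed
entries.  The square is folded along this line, and the crease is
mapped to the parabola $(x_{11}-x_{22})^2-2(x_{11}+x_{22})+1=0$.  The
algebraic boundary consists of this parabola and the two axes.
\end{example}

The proof has two ingredients.  Proposition~\ref{p:jacobian} gives the
Jacobian determinant in closed form.  The idea is to differentiate with
respect to the natural parameters of the exponential family, where the
derivative of a log-probability is the sufficient statistic minus its
mean.  This fact is classical in statistics (see for
example~\cite{Brown}), and we verify the case that is needed.  The
resulting hyperplane of critical points is the one found
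in~\cite{KKKR,CRY}.  Lemma~\ref{l:orthant} takes the place of the purity
argument.  Its first part adapts the textbook proof that two coprime
plane curves meet in finitely many points~\cite[Section~1.6]{Fulton}.
The two ingredients are joined by the inverse function theorem, exactly
as in~\cite{KKKR}.  No result of \cite{KKKR,CRY} and no semialgebraic
geometry is used.

Section~\ref{s:boundary} contains this proof, which ends with
Theorem~\ref{t:main}.  As a by-product, Proposition~\ref{p:coordinates}
lists the coordinate hyperplanes that the theorem leaves unspecified.
Section~\ref{s:diagonal} is independent of the rest and briefly treats
the inequalities for diagonal observations.  Statements
in~\cite{KKKR,CRY} are numbered as in the arXiv versions.

\section{The algebraic boundary}\label{s:boundary}

Fix integers $d_1,\dots,d_n\ge2$ and let
$D=[d_1]\times\dots\times[d_n]$.  Put
\[
N=\{(j,k): j\in[n],\ k\in[d_j]\},\qquad
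\tilde N=\{(j,k)\in N: k<d_j\},\qquad m=|\tilde N|.
\]
The parameters are the coordinates $\theta_{j,k}$ of $\R^{\tilde N}$,
and $\theta_{j,d_j}$ abbreviates $1-\sum_{k<d_j}\theta_{j,k}$.  The
inequalities $\theta_{j,k}\ge0$ for $(j,k)\in N$ define a product of
simplices $\Theta\subseteq\R^{\tilde N}$.  Each $e\in D$ corresponds to
a vertex $v_e$ of $\Theta$, whose $(j,k)$th coordinate is the Kronecker
symbol $\delta_{e_j,k}$.

For a set $E\subseteq D$ of observed positions, consider the map
\[
p:\R^{\tilde N}\to\R^E,\qquad p_e(\theta)=\prod_{j=1}^n\theta_{j,e_j}.
\]
The completable region is $S=p(\Theta)$.  We write $J_E$ for the
Jacobian matrix of $p$ and $G_E=\langle x_e-p_e:e\in E\rangle$ for the
ideal of its graph.  Let $\alpha(j,k)$ be the number of $e\in E$ with
$e_j=k$.  Throughout this section we make the assumptions
of~\cite[Section~3]{KKKR}:
\begin{enumerate}
\item[(a)] $|E|=m$;
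\item[(b)] $\alpha(j,k)\ge1$ for all $(j,k)\in N$;
\item[(c)] $S$ has nonempty interior.
\end{enumerate}
The vanishing ideal of a set $X\subseteq\R^E$ is denoted by $I(X)$.
Polynomials have real coefficients, although the proofs read the same
with complex ones.

\subsection{Factoring the Jacobian determinant}
Let $V$ be the $m\times m$ matrix with rows $v_e-\theta$, $e\in E$, and
define
\begin{equation}\label{eq:lE}
l_E=\det V=\det\begin{pmatrix}(v_e)_{e\in E}&\mathbf 1\\ \theta&1\end{pmatrix},
\end{equation}
where $\mathbf 1$ is a column of ones.  The two determinants agree, as
one sees by subtracting the last row from all the others.

\begin{proposition}\label{p:jacobian}
The polynomial $l_E$ has degree one, its zero set is the affine hull of
the vertices $v_e$, $e\in E$, and
\begin{equation}\label{eq:jacobian}
\det J_E=l_E\prod_{(j,k)\in N}\theta_{j,k}^{\,\alpha(j,k)-1}.
\end{equation}
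\end{proposition}

\begin{proof}
For $(j,k)\in\tilde N$ consider the derivation
\[
\partial_{j,k}=\sum_{r<d_j}\theta_{j,r}(\delta_{r,k}-\theta_{j,k})
\frac{\partial}{\partial\theta_{j,r}}.
\]
The formula
$\partial_{j,k}\theta_{j,r}=\theta_{j,r}(\delta_{r,k}-\theta_{j,k})$
holds for $r<d_j$ by definition.  It also holds for $r=d_j$, because
both sides add up to zero over $r\in[d_j]$.  Hence
$\partial_{j,k}p_e=p_e\,(\delta_{e_j,k}-\theta_{j,k})$, which in matrix
form reads
\begin{equation}\label{eq:identity}
J_E\,\Sigma=\diag(p_e)_{e\in E}\;V.
\end{equation}
Here $\Sigma$ is block diagonal, with $j$th block
$\diag(u)(I-\mathbf 1u)$ for the row vector
$u=(\theta_{j,1},\dots,\theta_{j,d_j-1})$.  Since
$\det(I-\mathbf 1u)=1-u\mathbf 1=\theta_{j,d_j}$, we have
$\det\Sigma=\prod_N\theta_{j,k}$.  Moreover
$\prod_Ep_e=\prod_N\theta_{j,k}^{\alpha(j,k)}$.  Taking determinants
in~\eqref{eq:identity} gives~\eqref{eq:jacobian}.

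By~\eqref{eq:lE}, the remaining claims follow once the $v_e$, $e\in E$,
are affinely independent.  Otherwise there is a nonzero integer vector
$(c_e)$ with $\sum_ec_e=0$ and $\sum_ec_ev_e=0$.  Then
$\sum_ec_e\delta_{e_j,k}=0$ for all $(j,k)\in N$, so the nonzero
binomial $\prod_{c_e>0}x_e^{c_e}-\prod_{c_e<0}x_e^{-c_e}$ vanishes
on~$S$.  This contradicts~(c).
\end{proof}

In~\cite{KKKR} the polynomial $l_E$ is defined as the quotient of
$\det J_E$ by the product in~\eqref{eq:jacobian}, so the two definitions
agree.  The first $m$ rows of the matrix in~\eqref{eq:lE} form the
matrix called $B_E$ there.  Expansion along the last row shows that the
coefficient vector of $l_E$ spans the kernel of $B_E$, which recovers
\cite[Proposition~3.12]{KKKR}.

\subsection{From the Jacobian determinant to the boundary}
Let $P=\R^E_{>0}$ be the open orthant and $\overline P$ its Euclidean
closure.  The next lemma does not involve the map~$p$.

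\begin{lemma}\label{l:orthant}
Let $K\subseteq\overline P$ be a compact set with nonempty interior in
which $K\cap P$ is dense.  Suppose that an irreducible polynomial $f$
vanishes on $\Gamma=\partial K\cap P$.  Then
\begin{enumerate}
\item[(i)] $I(\Gamma)=\langle f\rangle$, and
\item[(ii)] $I(\partial K)$ is generated by $f\prod_{e\in E_0}x_e$ for
some $E_0\subseteq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Number the coordinates $x_1,\dots,x_m$, and suppose that
$g\in I(\Gamma)$ is not a multiple of $f$.  By Gauss's lemma, $f$ and
$g$ are coprime in $\R(x_2,\dots,x_m)[x_1]$.  Clearing denominators in a
B\'ezout identity gives a nonzero $h\in\langle f,g\rangle$ that does not
involve $x_1$.  Take any interior point of $K$.  It lies in $P$, and
raising its first coordinate to the largest value for which the point
belongs to $K$ produces a point of $\Gamma$.  The polynomial $h$
vanishes there, and hence at the original point.  So $h$ vanishes on a
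nonempty open set, a contradiction.

(ii) Let $E_0$ be the set of those $e$ for which $x_e$ divides every
element of $I(\partial K)$, and put $q=f\prod_{e\in E_0}x_e$.  By (i),
$f$ also divides every element of $I(\partial K)$.  It is not a multiple
of a coordinate, since $\Gamma\ne\emptyset$.  Thus
$I(\partial K)\subseteq\langle q\rangle$, and it remains to show that
$q$ vanishes on~$\partial K$.

Let $y\in\partial K$ with $f(y)\ne0$.  Then $y\notin P$, so $y_e=0$ for
some~$e$.  Choose an open ball $B$ around $y$ on which $f$ has no zero.
The convex set $B\cap P$ meets $K$ by density and avoids $\partial K$,
so it lies in $K$.  As $K$ is closed, $B\cap\overline P\subseteq K$.
Therefore $\partial K$ contains $B\cap\overline P\cap\{x_e=0\}$, which
has nonempty interior in the hyperplane $\{x_e=0\}$.  It follows that
$e\in E_0$ and $q(y)=0$.
\end{proof}

We can now prove \cite[Theorem~3.13]{KKKR}.

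\begin{theorem}\label{t:main}
The elimination ideal $(G_E+\langle l_E\rangle)\cap\R[x_e:e\in E]$ is
generated by a nonconstant irreducible polynomial~$f$.  The algebraic
boundary of $S$ is the hypersurface defined by
$q=f\prod_{e\in E_0}x_e$ for some $E_0\subseteq E$, and $q$ generates
its vanishing ideal.
\end{theorem}

\begin{proof}
The elimination ideal $\mathfrak p$ is the kernel of
\[
\R[x_e:e\in E]\to\R[\theta]/\langle l_E\rangle,\qquad x_e\mapsto p_e.
\]
Since $l_E$ has degree one, the target is a polynomial ring in $m-1$
variables.  It is a domain in which any $m$ elements are algebraically
dependent.  So $\mathfrak p$ is a nonzero prime ideal, and it contains a
nonconstant irreducible polynomial~$f$.

Let $x\in\Gamma=\partial S\cap P$.  As $S$ is compact, $x=p(\theta)$ for
some $\theta\in\Theta$.  By~(b), each $\theta_{j,k}$ is a factor of a
coordinate of $x$ and hence positive, so $\theta$ is an interior point
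of $\Theta$.  The inverse function theorem forces $\det J_E(\theta)=0$,
and~\eqref{eq:jacobian} gives $l_E(\theta)=0$.  This shows
$\mathfrak p\subseteq I(\Gamma)$.

The image of the interior of $\Theta$ lies in $P$ and is dense in $S$,
so Lemma~\ref{l:orthant} applies to $K=S$ and $f$.  Part~(i) gives
$\langle f\rangle\subseteq\mathfrak p\subseteq I(\Gamma)=\langle f\rangle$,
which is the first claim.  Part~(ii) is the second.
\end{proof}

\subsection{The coordinate factors}
The exponents in~\eqref{eq:jacobian} also determine the set~$E_0$.

\begin{proposition}\label{p:coordinates}
The coordinate $x_e$ divides $q$ if and only if $\alpha(j,e_j)=1$ for
some $j$, that is, if and only if $e$ is the only observed position in
some maximal slice.
\end{proposition}

\begin{proof}
Suppose that $\alpha(j,e_j)\ge2$ for all $j$.  Whenever $p_e$ vanishes,
so does some $\theta_{j,e_j}$, and with it some $p_{e'}$ with $e'\ne e$.
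Hence $f\prod_{e'\ne e}x_{e'}$ vanishes on $\partial S$.  This multiple
of $q$ is not divisible by~$x_e$.

Suppose that $\alpha(j,e_j)=1$, and let $F$ be the facet
$\{\theta_{j,e_j}=0\}$ of $\Theta$.  By~(b), the barycenter of the
observed vertices is an interior point of $\Theta$.  It lies on the
hyperplane $\{l_E=0\}$, which therefore does not contain $F$.
By~\eqref{eq:jacobian}, $J_E$ is invertible at some point in the
relative interior of $F$.  Since $p$ maps $F$ into the hyperplane
$\{x_e=0\}$, which has the same dimension, $p(F)$ contains a nonempty
open subset of that hyperplane.  As $p(F)\subseteq\partial S$, the
coordinate $x_e$ divides~$q$.
\end{proof}

\begin{example}
For format $2\times2\times2$ and $E=\{211,121,112\}$, write
$\theta_j=\theta_{j,1}$.  The observed vertices $(0,1,1)$, $(1,0,1)$,
$(1,1,0)$ give $l_E=2-\theta_1-\theta_2-\theta_3$ and
$\det J_E=\theta_1\theta_2\theta_3\,l_E$.  Each observed position is
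alone in a slice, so $q=f\,x_{211}x_{121}x_{112}$.  Here $f$ is the
sextic displayed in~\cite[Example~3.16]{KKKR}.

For $3\times3$ matrices and $E=\{11,12,22,33\}$, one finds
$l_E=\pm(\theta_{1,3}-\theta_{2,3})$.  The position $12$ shares its row
with $11$ and its column with $22$, while each of the other three is
alone in a row or a column.  Thus $q=f\,x_{11}x_{22}x_{33}$, and the
factor $x_{12}$ is absent.
\end{example}

\section{Inequalities for diagonal partial tensors}\label{s:diagonal}

Let $n,d\ge2$.  When the diagonal of a tensor in $(\R^d)^{\otimes n}$ is
observed, the completable region is
$S_{n,d}=\{x\in\R^d_{\ge0}:\sum_ix_i^{1/n}\le1\}$ by~\cite{KR}.
Polynomial inequalities for this set are given
in~\cite[Theorem~4.6]{KKKR}.  We record a condensed form of the argument
given there.

Let $\zeta$ be a primitive $n$th root of unity.  The product below is
unchanged by conjugating its coefficients and by multiplying any one
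variable by $\zeta$.  So there is a real polynomial $\tilde Q$, monic of
degree $n^{d-1}$ in its first variable, with
\[
\tilde Q(t^n,z_1^n,\dots,z_d^n)=
\prod_{\sigma\in\{0,\dots,n-1\}^d}\Bigl(t-\sum_{i=1}^d\zeta^{\sigma_i}z_i\Bigr).
\]
Put $P_{n,d,i}(x)=(\partial^i\tilde Q/\partial t^i)(1,x)$.

\begin{theorem}\label{t:diagonal}
A point $x\in\R^d_{\ge0}$ lies in $S_{n,d}$ if and only if
$P_{n,d,i}(x)\ge0$ for all $0\le i<n^{d-1}$.
\end{theorem}

\begin{proof}
The numbers $P_{n,d,i}(x)/i!$ are the lower coefficients of the monic
polynomial $g(s)=\tilde Q(1+s,x)$, whose roots are
$(\sum_i\zeta^{\sigma_i}x_i^{1/n})^n-1$.  If $x\in S_{n,d}$, all roots
have nonpositive real part.  Then $g$ is a product of real linear and
quadratic factors with nonnegative coefficients.  If $x\notin S_{n,d}$,
then $\sigma=0$ gives a positive root, so $g$ has a negative
coefficient.
\end{proof}

\begin{remark}
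In~\cite[Theorem~4.6]{KKKR} it is further asserted that the inequality
$P_{n,d,0}\ge0$ alone suffices for odd~$n$.  This is not true as stated.
For $n=d=3$ and $x=(8,1,1)$, the product for $P_{3,3,0}(x)$ has the
factor $1-(2+\zeta+\zeta^2)=0$, although $\sum_ix_i^{1/3}=4$.  The point
has no bearing on Theorem~\ref{t:main}.
\end{remark}

\end{document}
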